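\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newcommand{\hts}{half-\ensuremath{\theta_6}-graph\xspace}
\newcommand{\etal}{\emph{et al.}\xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\labelenumi}{{\rm\roman{enumi})}}

\title{Optimal randomized local routing on Delaunay triangulations\\ defined by empty triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized local routing algorithm for the \hts (the Delaunay triangulation defined by empty equilateral triangles) that always delivers its message, along a path whose expected length is at most $4/\sqrt3\approx 2.309$ times the Euclidean distance between source and destination. This beats the ratio $5/\sqrt3\approx 2.887$ of Bose, Fagerberg, van Renssen and Verdonschot, which is optimal for deterministic algorithms. The algorithm flips one fair coin and stores one bit in the message. We prove that no randomized local algorithm does better, whatever its memory, and that neither the coin nor the bit can be spared. More generally, we determine the optimal randomized routing ratio for every shape of empty triangle, and show that it is always strictly below the deterministic one.

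If vertices carry labels of $O(\log n)$ bits, a deterministic memoryless variant attains the spanning ratio of $2$. It follows that every triangulation has an embedding with $O(\log n)$ bits per coordinate on which deterministic memoryless local routing has ratio $2$, rather than $5/\sqrt3$. Finally, we lower the routing ratio on a subgraph of maximum degree $9$ from $15/\sqrt3\approx 8.660$ to $4\sqrt3\approx 6.928$ in expectation.
\end{abstract}

\section{Introduction}

A message that travels through a large network is usually handled by vertices that know very little about that network. In \emph{local} geometric routing, a vertex sees the coordinates of its neighbours and of the destination, and perhaps a short header, and has to pick the next edge from this alone. The quality of such an algorithm is measured by its \emph{routing ratio}: the worst-case ratio between the distance the message travels and the Euclidean distance from source to destination. The routing ratio is at least the \emph{spanning ratio} of the graph, which is the same quantity for shortest paths, and the gap between the two is the price of locality.

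Bose and Morin~\cite{BM04} showed that a constant routing ratio is possible on the Delaunay triangulation, and Bonichon~\etal~\cite{BBCDHS18} brought the constant down to $3.56$. Exact answers are known when the empty disk is replaced by an empty triangle. For an equilateral triangle, the resulting graph has spanning ratio $2$, as shown by Chew~\cite{Chew89}, and it coincides with the \hts of Bonichon~\etal~\cite{BGHI10}. Bose, Fagerberg, van Renssen and Verdonschot~\cite{BFRV15} gave a deterministic algorithm for this graph with routing ratio $5/\sqrt3$, together with a matching lower bound. Bose, De Carufel and Devillers~\cite{BCD20} found simpler algorithms with the same worst case and analysed them on random point sets. Recently, Bose, De Carufel and Stuart~\cite{BCS25} determined the optimal deterministic routing ratio for triangles of arbitrary shape.

The lower bounds in~\cite{BFRV15,BCS25} survive if the algorithm is given more memory or a larger constant neighbourhood, but they rely on the adversary knowing which way the message will leave the source. Randomized local routing has been studied as a way to guarantee delivery~\cite{BM04,CDDM12}, and random choices are known to shorten the search for a point on a line~\cite{KRT96}. This leads to a natural question: can randomization reduce the routing ratio of the \hts on \emph{worst-case} point sets, and if so, by how much? We settle both parts of this question.

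Our main result is that the optimal randomized routing ratio of the \hts is exactly $4/\sqrt3$. It is attained with one coin flip and a header of one bit, while the lower bound allows any amount of randomness and memory. We prove a tight bound for every direction from source to destination and for every shape of triangle, and in each case it is strictly smaller than the deterministic optimum of~\cite{BFRV15,BCS25} whenever the destination lies in a negative cone of the source. The bit in the header is necessary: memoryless randomized algorithms have ratio above $2.4$.

The algorithm chooses between two mirror-image forwarding rules. The rules themselves are not new. They are the steps taken by the stateful algorithm of~\cite{BFRV15} once it has learned that one side of a certain triangle is empty. What we show is that they can be used \emph{before} anything has been learned, because from every source at least one of the two reaches the destination without getting stuck. Our lower bound uses the pair of instances from~\cite{BFRV15,BCS25}, now with suitable probabilities.

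Which of the two rules succeeds turns out to be decided by a preorder numbering, in the spirit of interval routing on trees~\cite{SK85}. Labels of $O(\log n)$ bits therefore close the gap between the routing ratio and the spanning ratio altogether. (Thorup~\cite{T04} comes within a factor $1+\varepsilon$ of shortest paths in any planar graph, but with larger, polylogarithmic labels and tables.) By hiding the labels in the coordinates of Schnyder's embedding~\cite{S90}, we improve the embedding result of~\cite{BFRV15} from $5/\sqrt3$ to $2$ in its original model: deterministic, memoryless, and with nothing but $O(\log n)$-bit coordinates. For comparison, Aichholzer~\etal~\cite{ABBCFMV20} draw planar graphs with spanning ratio $1+\varepsilon$, but their drawings have exponential edge-length ratio. Finally, we carry our algorithms over to a bounded-degree subgraph of the \hts due to Bonichon~\etal~\cite{BGHP10}.

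\section{Preliminaries}\label{sec:prelims}

Fix a triangle $\Delta$ with smallest angle $\theta$. Number its sides $0,1,2$, with indices taken modulo $3$, and let $L_i$ be the length of side $i$. Throughout, $i,j,l$ denote the three indices in some order. Let $\lambda_i$ be the linear function on the plane that is constant on side $i$, and whose value there exceeds its value at the opposite corner by $1$. Then
\[
\lambda_0+\lambda_1+\lambda_2=0 .
\]
We consider sets $P$ of $n$ points in \emph{general position}, meaning that no two points have the same value of any $\lambda_i$.

The \emph{positive cone} $C_i^u$ of a point $u$ consists of the points $p$ with $\lambda_j(p)<\lambda_j(u)$ and $\lambda_l(p)<\lambda_l(u)$. These points satisfy $\lambda_i(p)>\lambda_i(u)$. If $p\in C_i^u$, we also say that $u$ lies in a \emph{negative cone} of $p$. Of any two vertices, exactly one lies in a positive cone of the other. The \emph{$i$-parent} of a vertex $u$ is the vertex in $C_i^u$ with the smallest value of $\lambda_i$, if the cone contains any vertex, and $u$ is then an \emph{$i$-child} of that vertex. The \emph{$\Delta$-Delaunay graph} of $P$ joins each vertex to its parents by straight edges. When $\Delta$ is equilateral, this is the \hts. It is a plane graph~\cite{BGHI10}.

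For $w\in C_i^u$, the \emph{canonical triangle} $T_{uw}$ is the set of points $p$ with $\lambda_i(p)\le\lambda_i(w)$, $\lambda_j(p)\le\lambda_j(u)$ and $\lambda_l(p)\le\lambda_l(u)$. It is a translate of $\Delta$ scaled by $h=\lambda_i(w)-\lambda_i(u)$, with $u$ as a corner and $w$ on the opposite side. The pair $uw$ is an edge exactly when $T_{uw}$ contains no other vertex. We write $a$ and $b$ for the corners where side $i$ of $T_{uw}$ meets sides $j$ and $l$, respectively, and we let $\mu=|aw|/|ab|\in(0,1)$. Three lengths will play a role:
\begin{align*}
S(u,w)&=\max\{|ua|+|aw|,\ |ub|+|bw|\},\\
R(u,w)&=|ab|+\mu\,|ua|+(1-\mu)\,|ub|,\\
D(u,w)&=\min\{|wa|+|ab|+|bu|,\ |wb|+|ba|+|au|\}.
\end{align*}
The first bounds the length of a shortest path, and the last is the optimal deterministic bound for routing from $w$ to $u$~\cite{BFRV15,BCS25}. The middle one will be the optimal randomized bound. With $\gamma=|ab|+|ub|-|ua|>0$ and $\gamma'=|ab|+|ua|-|ub|>0$, we have
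\begin{equation}\label{eq:order}
R-S=\min\{(1-\mu)\gamma,\ \mu\gamma'\}>0,\qquad D-R=\min\{\mu\gamma,\ (1-\mu)\gamma'\}>0 .
\end{equation}
By the law of cosines, two sides of a triangle that meet at angle $\varphi$ have total length at most $1/\sin(\varphi/2)$ times the third side. Hence $S(u,w)\le|uw|/\sin(\theta/2)$, and $1/\sin(\theta/2)$ is in fact the spanning ratio of $\Delta$-Delaunay graphs~\cite{LM19,BCS25}. If $\Delta$ is equilateral and $\alpha\in[0,\pi/6)$ is the angle between $uw$ and the bisector of $C_i^u$, then $|ab|=\frac{2}{\sqrt3}\cos\alpha\cdot|uw|$, and so
\begin{equation}\label{eq:equi}
\frac{S}{|uw|}=\sqrt3\cos\alpha+\sin\alpha,\qquad
\frac{R}{|uw|}=\frac{4}{\sqrt3}\cos\alpha,\qquad
\frac{D}{|uw|}=\frac{5}{\sqrt3}\cos\alpha-\sin\alpha .
\end{equation}

As in~\cite{BFRV15,LM19}, we bound the length of a path by projecting it onto two sides of the triangle. Define
\[
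d_{ij}(p,q)=L_j\,|\lambda_i(p)-\lambda_i(q)|+L_i\,|\lambda_j(p)-\lambda_j(q)| .
\]
In the notation above, $d_{ij}(u,w)=|ua|+|aw|$ and $d_{il}(u,w)=|ub|+|bw|$.

\begin{observation}\label{obs:length}
A polygonal path from $p$ to $q$ along which both $\lambda_i$ and $\lambda_j$ are monotone has length at most $d_{ij}(p,q)$.
\end{observation}
\begin{proof}
Let $e_i$ and $e_j$ be the vectors along sides $i$ and $j$ of $\Delta$ with $\lambda_j(e_i)=\lambda_i(e_j)=1$. They have lengths $L_i$ and $L_j$. Every vector $z$ equals $\lambda_i(z)e_j+\lambda_j(z)e_i$, so $|z|\le L_j|\lambda_i(z)|+L_i|\lambda_j(z)|$. By monotonicity, these bounds telescope over the edges of the path.
\end{proof}

\section{Monotone paths in the \hts}\label{sec:monotone}

This section contains the structural fact behind all of our algorithms. It holds for every $\Delta$. Fix a destination $t$ and an index $i$, and let $Q$ consist of $t$ and the vertices in $C_i^t$. It helps to picture $t$ at the bottom, $\lambda_i$ as height, and $Q$ as lying in a wedge above $t$.

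The \emph{$i$-spine} of $t$ is the path that starts at $t$ and moves to the $i$-parent for as long as there is one. Along the spine, $\lambda_i$ increases and the other two functions decrease, so the spine stays in $Q$. For $v\in Q\setminus\{t\}$, let $r(v)$ be the last spine vertex with $\lambda_i(r(v))<\lambda_i(v)$. For $j\ne i$, we call $v$ \emph{$j$-good} if
\[
\lambda_j(r(v))>\lambda_j(v).
\]
In the picture, this records on which side of $v$ the spine passes. A vertex cannot in general tell this from its neighbourhood.

\begin{observation}\label{obs:good}
Every $v\in Q\setminus\{t\}$ is $j$-good or $l$-good. It is both if and only if it lies on the spine.
\end{observation}
\begin{proof}
The first claim holds because $\lambda_i(r(v))<\lambda_i(v)$ and the three functions sum to zero. Being good for both indices means that $v\in C_i^{r(v)}$. In that case $r(v)$ has an $i$-parent $p$ with $\lambda_i(p)\le\lambda_i(v)$. Since $p$ follows $r(v)$ on the spine, we also have $\lambda_i(p)\ge\lambda_i(v)$, and thus $p=v$. Conversely, a spine vertex $v\neq t$ is the $i$-parent of $r(v)$.
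\end{proof}

A \emph{$j$-candidate} of $v\in Q\setminus\{t\}$ is a neighbour $p\in Q$ of $v$ with $\lambda_i(p)<\lambda_i(v)$ and $\lambda_j(p)>\lambda_j(v)$. A \emph{$j$-step} moves from $v$ to its $j$-candidate with the smallest value of $\lambda_j$. Whether a $j$-step exists, and where it leads, depends only on $v$, its neighbours and $t$.

\begin{lemma}\label{lem:key}
If $v$ is $j$-good, then it has a $j$-candidate, and the $j$-step from $v$ leads to $t$ or to a $j$-good vertex. Consequently, repeated $j$-steps from $v$ reach $t$.
\end{lemma}
\begin{proof}
Let $r=r(v)$. We first find a $j$-candidate $p$ with $\lambda_j(p)\le\lambda_j(r)$. If $v$ is on the spine, it is the $i$-parent of $r$, and we take $p=r$. Otherwise $v$ is not $l$-good, by Observation~\ref{obs:good}. Then $r$ is smaller than $v$ in both $\lambda_i$ and $\lambda_l$, which means that $r\in C_j^v$. So $v$ has a $j$-parent $p$, and
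\[
\lambda_j(p)\le\lambda_j(r)\le\lambda_j(t),\qquad \lambda_l(p)<\lambda_l(v)<\lambda_l(t).
\]
By general position, this puts $p$ in $Q$. As $p\in C_j^v$, it is a $j$-candidate.

The $j$-step therefore leads to a vertex $v'$ with $\lambda_j(v')\le\lambda_j(r)$. Suppose that $v'\ne t$. Since $\lambda_i(v')<\lambda_i(v)$, the vertex $r(v')$ equals $r$ or precedes it on the spine. Hence $\lambda_j(r(v'))\ge\lambda_j(r)\ge\lambda_j(v')$. Because $r(v')\neq v'$, general position gives $\lambda_j(r(v'))>\lambda_j(v')$, and $v'$ is $j$-good. Finally, each step decreases $\lambda_i$, so the steps must end, and they can only end at $t$.
\end{proof}

\section{Randomized routing in the \hts}\label{sec:routing}

We now prove matching upper and lower bounds, in the model of~\cite{BFRV15} extended with coin flips. A \emph{randomized $k$-local} algorithm decides where to forward the message using the current vertex $s$, the destination $t$, the subgraph $N_k(s)$ induced by the vertices within $k$ edges of $s$, a memory carried by the message, and fresh random bits. Vertices are identified by their coordinates. The memory is initialized by the source and may be rewritten at each step. The \emph{routing ratio} of the algorithm is the smallest $\rho$ such that, for every point set and every source and destination, the expected distance travelled is at most $\rho$ times their Euclidean distance. The expectation is over the coins only, and an undelivered message counts as travelling infinitely far.

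\begin{theorem}\label{thm:main}
For every triangle $\Delta$, there is a $1$-local routing algorithm on $\Delta$-Delaunay graphs with one bit of memory, whose only random choice is the initial value of that bit, and which has the following property. If $w$ lies in a positive cone of $u$, then the path it follows has
\begin{enumerate}
\item length at most $S(u,w)$ when routing from $u$ to $w$,
\item expected length at most $R(u,w)$ when routing from $w$ to $u$.
\end{enumerate}
For every constant $k$ and every position of $u$ and $w$, neither bound can be improved by a randomized $k$-local algorithm, even with unlimited memory.
\end{theorem}

For an equilateral triangle the initial bit is a fair coin flip. By~\eqref{eq:equi}, the two bounds become $(\sqrt3\cos\alpha+\sin\alpha)\cdot|uw|$ and $\frac{4}{\sqrt3}\cos\alpha\cdot|uw|$, with worst cases $2\,|uw|$ and $\frac4{\sqrt3}|uw|$.

\begin{corollary}\label{cor:equi}
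The optimal routing ratio of randomized local algorithms on the \hts is $4/\sqrt3=2.309\ldots$, and it is attained by a $1$-local algorithm with one random bit and one bit of memory.
\end{corollary}

Randomization helps for every other shape as well.

\begin{corollary}\label{cor:general}
The optimal routing ratio of randomized local algorithms on $\Delta$-Delaunay graphs is
\[
\rho(\Delta)=\max\ \frac{C+\mu A+(1-\mu)B}{\sqrt{(1-\mu)A^2+\mu B^2-\mu(1-\mu)C^2}},
\]
where $(A,B,C)$ ranges over the orderings of the side lengths of $\Delta$ and $\mu$ ranges over $[0,1]$. This is strictly less than the optimal deterministic ratio $\sup D(u,w)/|uw|$ of~\cite{BCS25}.
\end{corollary}
\begin{proof}
By Stewart's theorem, the fraction is $R(u,w)/|uw|$ for $A=|ua|$, $B=|ub|$ and $C=|ab|$. Since $S<R$, the first claim follows from Theorem~\ref{thm:main}. For the second, it suffices by~\eqref{eq:order} to show that the maximum is attained with $0<\mu<1$. At $\mu\in\{0,1\}$, the fraction is the sum of two sides divided by the third. The largest such value occurs at $\mu=0$ with $A\le B\le C$. There, the logarithmic derivative of the fraction with respect to $\mu$ is
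\[
\frac{A-B}{B+C}+\frac{A^2+C^2-B^2}{2A^2}>-\frac12+\frac12=0,
\]
so this value is not the maximum.
\end{proof}

The rest of the section proves Theorem~\ref{thm:main}. We treat destinations in positive and in negative cones separately, each time giving the lower bound first, then the algorithm, and then its analysis. The memory bit is a sign $\sigma\in\{+1,-1\}$.

\subsection{Positive routing}\label{sec:pos}

The bound in this case is known~\cite{BFRV15,BCS25}. We include a proof because one algorithm has to handle both cases with the same single bit.

\begin{lemma}[Lower bound for positive routing]\label{lem:poslb}
Let $w\in C_i^u$ and $\varepsilon>0$. There is a point set containing $u$ and $w$ in which every path between them has length at least $S(u,w)-\varepsilon$.
\end{lemma}
\begin{proof}
Add a single point $z$ in the interior of $T_{uw}$, close to the corner that attains the maximum in $S(u,w)$. The only neighbour of $u$ is $z$, so every path has length at least $|uz|+|zw|$.
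\end{proof}

\paragraph{Routing algorithm.} At a vertex $s\ne t$, the algorithm is in one of two cases.
\begin{description}
\item[Case A: $t\in C_i^s$.] Let $v$ be the $i$-parent of $s$. If $v\in C_j^t$ for some $j\ne i$, set $\sigma$ so that $j+\sigma=i$. Move to $v$.
\item[Case B: $s\in C_i^t$.] If $s$ has no $(i+\sigma)$-candidate, reverse the sign of $\sigma$. Then take an $(i+\sigma)$-step.
\end{description}
Case B is well defined. If $s$ has no $j$-candidate, then it is not $j$-good by Lemma~\ref{lem:key}, so it is $l$-good by Observation~\ref{obs:good}, and hence it has an $l$-candidate. Steps in case B stay inside $Q$, so once the algorithm is in case B it remains there, with the same cone, until it arrives at $t$.

\begin{lemma}[Upper bound for positive routing]\label{lem:posub}
If $w\in C_i^u$, the path followed from $u$ to $w$ has length at most $S(u,w)$, whatever the initial value of $\sigma$.
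\end{lemma}
\begin{proof}
Write $t=w$. A step in case A from $s$ to its $i$-parent $v$ increases $\lambda_i$ and decreases the other two functions. If $v\ne t$, then $\lambda_i(v)<\lambda_i(t)$, so either $t\in C_i^v$ and we continue in case A, or $v\in C_j^t$ for some $j\ne i$. If $t$ is reached in case A, the path is monotone in all three functions and Observation~\ref{obs:length} gives the bound.

Otherwise, consider the step from $s$ to $v\in C_j^t$. We apply Section~\ref{sec:monotone} to the cone $C_j^t$ and claim that $v$ is $i$-good. Let $r=r(v)$, which now lies on the $j$-spine of $t$. We have
\[
\lambda_j(r)<\lambda_j(v)<\lambda_j(s),\qquad \lambda_l(r)\le\lambda_l(t)<\lambda_l(s),
\]
so $r\in C_i^s$. Since $v$ is the $i$-parent of $s$ and $r\ne v$, it follows that $\lambda_i(r)>\lambda_i(v)$, as claimed. The algorithm has set $j+\sigma=i$, so by Lemma~\ref{lem:key} it reaches $t$ by $i$-steps. These increase $\lambda_i$ and decrease $\lambda_j$, just like the steps in case A. By Observation~\ref{obs:length}, the whole path has length at most $d_{ij}(u,w)\le S(u,w)$.
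\end{proof}

\subsection{Negative routing}\label{sec:neg}

\begin{lemma}[Lower bound for negative routing]\label{lem:neglb}
Let $w\in C_i^u$ and $\varepsilon>0$. For every randomized $k$-local algorithm, there is a point set containing $u$ and $w$ on which the expected length of the path from $w$ to $u$ is at least $R(u,w)-\varepsilon$.
\end{lemma}
\begin{proof}
Assume that $(i,j,l)=(0,1,2)$ and use affine coordinates $(x,y)$ in which $u=(0,0)$, $a=(1,0)$, $b=(0,1)$ and $w=(1-\mu,\mu)$. Up to translation and a common positive factor, $\lambda_0=x+y$, $\lambda_1=-y$ and $\lambda_2=-x$. Let $m=2k+3$ and let $\eta>0$ be small. For $1\le q\le m$, the point $z_q$ is one of
\[
(1-q\eta)\cdot(1-\eta,\ \eta)\quad\text{(a \emph{left} point)},\qquad
(1-q\eta)\cdot(\eta,\ 1-\eta)\quad\text{(a \emph{right} point)}.
\]
For $q<m$, it is a left point if $q$ is odd and a right point if $q$ is even. The instances $P_a$ and $P_b$ both consist of $u,w,z_1,\dots,z_m$, and differ only in that $z_m$ is a left point in $P_a$ and a right point in $P_b$. Both are in general position. As $\eta\to0$, left points tend to $a$ and right points tend to $b$.

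The parents are easy to list. Those of $w$ are $z_1$ and $z_2$, and the only parent of $u$ is $z_m$. Those of $z_q$ are the previous point on its own side and the next point on the other side, when they exist. Thus $z_m$ is the only neighbour of $u$. Moreover, if we set $z_0=w$ and $z_{m+1}=u$, every edge joins points whose indices differ by at most $2$, and the two graphs differ only in the edges at $z_m$. Hence $N_k(w)$ is the same in both instances.

It follows that the probability $p$ that the first of $z_1,\dots,z_m$ to be visited is a left point is the same in both instances. Let $E_a$ and $E_b$ be the expected lengths of the path in $P_a$ and $P_b$. Since the path has to pass through $z_m$, the triangle inequality gives, as $\eta\to 0$,
\begin{align*}
E_a&\ge p\,\mu|ab|+(1-p)(2-\mu)|ab|+|ua|-o(1),\\
E_b&\ge p\,(1+\mu)|ab|+(1-p)(1-\mu)|ab|+|ub|-o(1).
\end{align*}
If we weight these by $\mu$ and $1-\mu$, then $p$ cancels:
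\begin{equation}\label{eq:yao}
\mu E_a+(1-\mu)E_b\ge|ab|+\mu|ua|+(1-\mu)|ub|-o(1)=R(u,w)-o(1).
\end{equation}
So one of the two instances has the required property when $\eta$ is small enough.
\end{proof}

A deterministic algorithm has $p\in\{0,1\}$, and then the same two inequalities give the lower bound $D(u,w)$ of~\cite{BFRV15,BCS25}, regardless of memory. The improvement below is therefore impossible without the coin.

\paragraph{Routing algorithm.} It only remains to say how $\sigma$ is initialized. If the source lies in $C_i^t$, it chooses $\sigma$ so that $i+\sigma=j$ with probability
\[
p_j=\frac{L_i+L_j-L_l}{2L_i},
\]
and $i+\sigma=l$ with the probability $p_l$ obtained by exchanging $j$ and $l$. Both are positive by the triangle inequality, and $p_j+p_l=1$. For the \hts, $p_j=p_l=1/2$. In words, the algorithm commits to a random side, and changes sides only if it gets stuck.

\begin{lemma}[Upper bound for negative routing]\label{lem:negub}
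If $w\in C_i^u$, the algorithm always delivers a message from $w$ to $u$, and the expected length of its path is at most $R(u,w)$.
\end{lemma}
\begin{proof}
Write $t=u$ and $h=\lambda_i(w)-\lambda_i(t)$, so that $|ab|=hL_i$. Every step stays in $Q$ and decreases $\lambda_i$, so the message is delivered. Suppose that the algorithm starts with $j$-steps. If $\sigma$ is never reversed, the path has length at most $d_{ij}(w,t)$ by Observation~\ref{obs:length}.

Otherwise, let $v$ be the vertex at which $\sigma$ is first reversed. Then $v$ is $l$-good, so by Lemma~\ref{lem:key} the rest of the path consists of $l$-steps. The values of $\lambda_i$ and $\lambda_j$ at $v$ lie between their values at $w$ and at $t$. Hence the path has length at most
\[
d_{ij}(w,v)+d_{il}(v,t)=d_{ij}(w,t)+\bigl(d_{il}(v,t)-d_{ij}(v,t)\bigr).
\]
Let $\delta_j=\lambda_j(t)-\lambda_j(v)$ and $\delta_l=\lambda_l(t)-\lambda_l(v)$. Both are positive, and their sum is $g=\lambda_i(v)-\lambda_i(t)\le h$. The extra cost is therefore
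\[
d_{il}(v,t)-d_{ij}(v,t)=(L_l-L_j)\,g+L_i(\delta_l-\delta_j)\le(L_i+L_l-L_j)\,g\le 2p_l\,|ab| .
\]
Symmetrically, a start with $l$-steps costs at most $d_{il}(w,t)$, plus at most $2p_j|ab|$ if $\sigma$ is reversed.

The point is that \emph{at most one of the two starts incurs the extra cost}. Indeed, $w$ is $j$-good or $l$-good by Observation~\ref{obs:good}, and the corresponding start never reverses $\sigma$ by Lemma~\ref{lem:key}. Whichever start is the unlucky one, the expected extra cost is at most $2p_jp_l|ab|$. Using $2p_l|ab|=|ab|+|ub|-|ua|$ and $2p_j|ab|=|ab|+|ua|-|ub|$, the expected length is at most
\begin{align*}
p_j\bigl(d_{ij}(w,t)+2p_l|ab|\bigr)+p_l\,d_{il}(w,t)
&=p_j\bigl(|ub|+(1+\mu)|ab|\bigr)+p_l\bigl(|ub|+(1-\mu)|ab|\bigr)\\
&=|ub|+(1-\mu)|ab|+\mu\cdot 2p_j|ab|\\
&=R(u,w).\qedhere
\end{align*}
\end{proof}

Together, Lemmas~\ref{lem:poslb}--\ref{lem:negub} prove Theorem~\ref{thm:main}. The last proof also shows that an unlucky coin does little harm. A start with $j$-steps never travels further than $|wa|+|ab|+|bu|$. On the \hts, either start thus travels at most $(\frac5{\sqrt3}\cos\alpha+\sin\alpha)\cdot|uw|\le\sqrt{28/3}\cdot|uw|<3.06\cdot|uw|$.

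\section{Stateless algorithms}\label{sec:stateless}

The optimal deterministic algorithm of~\cite{BFRV15} needs no memory, so one may ask whether ours needs its bit. We show that it does. A randomized algorithm is \emph{$0$-memory} if each forwarding decision is drawn, independently of earlier ones, from a distribution that depends only on $s$, $t$ and $N_k(s)$.

\begin{theorem}\label{thm:stateless}
Every randomized $k$-local $0$-memory routing algorithm on the \hts has routing ratio at least $17/(\sqrt{13}+2\sqrt3)=2.404\ldots>4/\sqrt3$.
\end{theorem}
\begin{proof}
Let $\rho$ be the routing ratio. Take the instances of Lemma~\ref{lem:neglb} with $|ab|=1$ and $\mu=1/2$, and add the point $w'=(1+\eta)\cdot(\frac14,\frac34)$ to both. The parents of $w'$ are $w$ and $z_2$, and $w'$ is not a parent of any vertex. The other edges are unchanged, and both $N_k(w)$ and $N_k(w')$ are the same in the two instances. A message from $w$ stays in $\{w,w'\}$ until it first visits one of $z_1,\dots,z_m$, so~\eqref{eq:yao} still holds and gives $E_a+E_b\ge4-o(1)$. Since $E_b\le\rho\,|wu|=\rho\sqrt3/2$, we obtain
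\[
E_a\ge4-\rho\sqrt3/2-o(1).
\]
Now route from $w'$ to $u$ in $P_a$. The first edge has length $1/4+o(1)$ and leads to $w$ or to $z_2$. From $w$, the expected remaining length is exactly $E_a$, as the algorithm has no memory. From $z_2$, the remaining length is at least $|z_2z_m|+|z_mu|=2-o(1)$. Since $|w'u|=\sqrt{13}/4+o(1)$, letting $\eta\to0$ yields
\[
\rho\cdot\frac{\sqrt{13}}4\ge\frac14+\min\Bigl\{4-\frac{\sqrt3}2\rho,\ 2\Bigr\}.
\]
So $\rho\ge17/(\sqrt{13}+2\sqrt3)$ or $\rho\ge9/\sqrt{13}$, and the second bound is the larger one.
\end{proof}

\section{A labelled algorithm}\label{sec:labels}

The coin is used only to guess for which index the source is good. In this section we replace the guess by a computation. For this, the name of a vertex consists of its coordinates and a short \emph{label}, so the algorithm sees the labels of the current vertex, of its neighbours and of the destination.

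For each $i$, the $i$-parents define a rooted forest. Order the roots, and the children of each vertex, by decreasing $\lambda_{i+1}$. Let $\pi_i(v)\in\{0,\dots,n-1\}$ be the preorder number of $v$ in this ordered forest, and let $\pi_i^+(v)$ be the largest number in the subtree of $v$. The label of $v$ consists of these six numbers. Note that $v$ lies on the $i$-spine of $t$ exactly when $\pi_i(v)\le\pi_i(t)\le\pi_i^+(v)$.

\begin{lemma}\label{lem:preorder}
A vertex $v\in C_i^t$ that is not on the $i$-spine of $t$ is $(i+1)$-good if and only if $\pi_i(t)<\pi_i(v)$.
\end{lemma}
\begin{proof}
Assume that $i=0$, and write $x=-\lambda_2$, $y=-\lambda_1$ and $\pi=\pi_0$. Parents and children refer to index $0$. For a real number $H$, let $F_H$ be the set of vertices with $\lambda_0\le H$ whose parent is either missing or has $\lambda_0>H$. No vertex of $F_H$ lies in the cone $C_0$ of another. Hence sorting $F_H$ by increasing $y$ is the same as sorting it by decreasing $x$.

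We claim that this is also the order given by $\pi$. For large $H$, the set $F_H$ consists of the roots, and the claim holds by definition. When $H$ drops below $\lambda_0(p)$ for a vertex $p$, the set changes by replacing $p$ with its children, which are ordered correctly among themselves. Let $c$ be one of these children, and let $q$ be a vertex that remains in the set. If $y(q)>y(p)$, then $y(q)>y(c)$. If $y(q)<y(p)$, then $x(q)>x(p)>x(c)$, and so $y(q)<y(c)$. Thus $q$ compares with $c$ in $y$ as it does with $p$. The same is true in $\pi$, because $q$ is not in the subtree of $p$. The claim follows by induction.

Take $H=\lambda_0(v)$. Since $v$ is not on the spine, both $v$ and $r=r(v)$ belong to $F_H$. So $v$ is $1$-good, that is, $y(r)<y(v)$, if and only if $\pi(r)<\pi(v)$. As the subtree of $r$ contains $t$ but not $v$, this is equivalent to $\pi(t)<\pi(v)$.
\end{proof}

\begin{theorem}\label{thm:labels}
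With labels of $6\lceil\log_2n\rceil$ bits, there is a deterministic $1$-local $0$-memory routing algorithm on $\Delta$-Delaunay graphs that travels at most $S(u,w)$, in either direction, between any vertices $u$ and $w\in C_i^u$. Its routing ratio equals the spanning ratio $1/\sin(\theta/2)$, which is $2$ for the \hts.
\end{theorem}
\begin{proof}
If $t\in C_i^s$, move to the $i$-parent of $s$. If $s\in C_i^t$ and $s$ is on the $i$-spine of $t$, move to the $i$-child of $s$ whose subtree contains $t$. Otherwise $s\in C_i^t$ is $j$-good for exactly one $j$, which Lemma~\ref{lem:preorder} identifies, and we take a $j$-step.

Suppose that $s\in C_i^t$ is $j$-good. By Observation~\ref{obs:good} and Lemma~\ref{lem:key}, both kinds of move decrease $\lambda_i$, increase $\lambda_j$, and lead to $t$ or to a $j$-good vertex. So the path from $s$ reaches $t$ and is monotone in $\lambda_i$ and $\lambda_j$. For negative routing, the source is good for some index, and Observation~\ref{obs:length} gives the bound. For positive routing, this monotonicity is all that the proof of Lemma~\ref{lem:posub} needs from the steps in case B, so that proof applies again.
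\end{proof}

When we are free to choose the embedding, the labels can be dispensed with.

\begin{corollary}\label{cor:embedding}
Every $n$-vertex triangulation has a plane straight-line embedding on the triangular grid, with $O(\log n)$ bits per coordinate, on which a deterministic $1$-local $0$-memory algorithm that sees only coordinates has routing ratio at most $2$.
\end{corollary}
\begin{proof}
Schnyder~\cite{S90} proved that the vertices of a triangulation (a maximal planar graph) can be assigned triples $(v_0,v_1,v_2)$ of non-negative integers with sum $2n-5$ such that, for every edge $vv'$ and every other vertex $z$, some index $i$ has $z_i>\max\{v_i,v'_i\}$. We use coordinates $(x,y)$ with respect to two unit vectors at angle $\pi/3$, so that $\lambda_0=x+y$, $\lambda_1=-y$ and $\lambda_2=-x$ describe an equilateral triangle. Placing $v$ at $x=2n-5-v_2$, $y=2n-5-v_1$ makes each $\lambda_i(v)$ equal to $v_i$ plus a constant.

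To obtain general position, number the vertices $q=1,\dots,n$, and move vertex $q$ to
\[
x'=4nx+2q-1,\qquad y'=4ny+2q-1 .
\]
This preserves all strict inequalities in $x$, $y$ and $x+y$, and breaks all ties. By Schnyder's condition, the canonical triangle of each edge now contains no other vertex. So the triangulation is a subgraph of the \hts of these points. The latter is plane and has at most $3n-6$ edges, so the two graphs are equal.

The graph and its labels depend only on how the vertices are ordered by $\lambda_0$, $\lambda_1$ and $\lambda_2$. Let $M=2^{6\lceil\log_2n\rceil}$, read the label of a vertex as an integer $\ell\in[0,M)$, and move that vertex to
\[
x''=Mx'+\ell,\qquad y''=My' .
\]
None of the three orders changes, and the coordinates have $O(\log n)$ bits. Since $y'$ is odd, $M$ is the largest power of two that divides $y''$, and $\ell=x''\bmod M$. The label of any vertex can thus be read from its coordinates, and Theorem~\ref{thm:labels} applies.
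\end{proof}

\section{Bounding the maximum degree}\label{sec:degree}

Let $\Delta$ be equilateral, and order the $i$-children of each vertex as in Section~\ref{sec:labels}; this is also their order around the vertex. Call the child with the largest $\lambda_i$ the \emph{closest}. The graph $G_9$ contains, for each vertex and each $i$, the edge to the closest $i$-child and the edges between consecutive $i$-children. We use the following result of Bonichon~\etal~\cite{BGHP10}, in the form proved in~\cite{BFRV15}. The graph $G_9$ is a subgraph of the \hts with maximum degree $9$. For every $i$-child $c$ of a vertex $v$, the \emph{approximation path}, which goes from $v$ to its closest $i$-child and then through consecutive children to $c$, has length at most $3\,|vc|$.

With $O(1)$ additional information at each vertex, a routing ratio of $15/\sqrt3$ on $G_9$ is obtained in~\cite{BFRV15} by following approximation paths. The same simulation technique applies to our algorithms.

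\begin{theorem}\label{thm:degree}
If each vertex stores $O(1)$ additional points and bits, there is a randomized $1$-local $O(1)$-memory routing algorithm on $G_9$ with routing ratio at most $4\sqrt3=6.928\ldots$. With the labels of Section~\ref{sec:labels}, there is a deterministic one with routing ratio at most $6$.
\end{theorem}
\begin{proof}
For each $i$, a vertex stores its $i$-parent, its previous and next $i$-siblings, the direction towards the closest sibling (or that it is itself the closest), and its own first, last and closest $i$-children. We show that each step in the \hts can be selected without moving, and then carried out along its approximation path. The memory records which kind of step is in progress. The bounds are then three times those of Corollary~\ref{cor:equi} and Theorem~\ref{thm:labels}.

To move to a parent, walk along the siblings to the closest one and follow its edge to the parent.

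For a $j$-step from $s\in C_i^t$, assume by symmetry that $(i,j)=(0,1)$. Use $x=-\lambda_2$ and $y=-\lambda_1$ with $t$ at the origin, and list the $0$-children of $s$ by increasing $y$, which is also by decreasing $x$. The candidates are the children in $Q$, and the $1$-parent $p$ of $s$ if it lies in $Q$. Every child $c$ has $y(c)>y(p)$, since otherwise $p$ would lie in $C_0^c$ and have smaller $\lambda_0$ than $s$. So the step goes to the last child in $Q$ if there is one, and otherwise to $p$, provided that $p\in Q$.

We claim that some child lies in $Q$ if and only if the first child has $x\ge0$ and the last child has $y\ge0$. This condition is clearly necessary. Suppose that it holds but that neither of these two children is in $Q$. Then the first has $y<0$ and the last has $x<0$. If $r=r(s)$ had $x(r)>x(s)$, it would lie in the cone $C_0$ of the first child, and if it had $y(r)>y(s)$, it would lie in the cone $C_0$ of the last child. Both are impossible, as $\lambda_0(r)<\lambda_0(s)$. Hence $s$ is on the spine by Observation~\ref{obs:good}, and $r$ is a child in $Q$. This proves the claim, so $s$ can select the step from its stored information.

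If the step goes to a child, this is the last child with $x\ge0$. The message moves to the closest child and walks along the siblings until it reaches that child, which it recognizes from the stored siblings. In the labelled algorithm, the child on the spine is found in the same way, by comparing $\pi_i(t)$ with the interval $[\pi_i(c),\pi_i^+(c)]$ of the current child $c$.
\end{proof}

\section{Conclusions}

We determined the optimal randomized routing ratio of the Delaunay graph of every triangle. For the \hts, the picture is now as follows: the best ratio is $5/\sqrt3$ for deterministic algorithms, $4/\sqrt3$ for randomized ones, and $2$ when vertices carry short labels. One random bit and one bit of memory are both necessary and sufficient for the middle value.

Some questions remain. For randomized algorithms with no memory at all, we only know that the optimal ratio lies between $2.404$ and $5/\sqrt3$. Does randomization help there? We also have no matching lower bounds for $G_9$. Lastly, our algorithm rests on having two local rules, one of which is sure to succeed. Is there such a pair of rules for Delaunay triangulations defined by squares or by disks?

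\end{document}
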